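\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Test}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\nx}{\nabla_x}
\newcommand{\nv}{\nabla_v}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Step}[1]{\medskip\noindent{\bf Step #1.}}

\begin{document}

\title[A short proof of coercivity for kinetic models]
{A short proof of the Mouhot--Neumann coercivity theorem
for collisional kinetic models in the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the class of linear collisional kinetic models in the torus introduced by
Mouhot and Neumann, we give a short proof of coercivity in a modified $H^1$
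norm and of exponential convergence to equilibrium, with explicit constants.
The proof rests on an exact identity for the sheared gradient
$\nabla_v+a\nabla_x$, valid for any symmetric collision operator. This identity
replaces the estimate of the mixed term and the splitting of the gradient into
fluid and kinetic parts. The modified norm is a sum of squares, and its two
parameters are given by formulas.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the equation
\[
\partial_t h=Th,\qquad T=L-v\cdot\nx,\qquad x\in\T^N,\ v\in\R^N,
\]
where $L$ is a self-adjoint non-positive collision operator acting on the
velocity only. Under three structural assumptions on $L$, Mouhot and Neumann
\cite[Theorem 1.1]{MN} proved that $T$ is coercive for a norm equivalent to
that of $H^1$. We derive their theorem from the following observation. Let
$D(h)=-\la Lh,h\ra$ and $Z_a=\nv+a\nx$. Then
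\begin{equation}\label{eq:inv}
\la Z_aTh,Z_ah\ra+D(Z_ah)+a\|\nx h\|^2\quad\text{does not depend on }a.
\end{equation}
Shearing the velocity gradient therefore produces as much dissipation of
$\nx h$ as one wishes, at a cost of at most $D(\nv h)$, whatever the size of
the shear.

\subsection{The problem and its motivation}

The proof in \cite{MN} combines four differential inequalities, one of them for
the mixed term $\la\nx h,\nv h\ra$ taken from Villani's work \cite{Vi}. The
collisions contribute to this term an error with no sign. It is absorbed by
splitting $\nx h$ into fluid and kinetic parts and using a weighted Young
inequality. Five constants are then adjusted one after the other, under a
constraint which keeps the quadratic form positive. Briant \cite{Br} follows
the same scheme uniformly in the Knudsen number. The abstract theory of
\cite{Vi} recovers the result under one more assumption (see Section 12 of the
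arXiv version).

Other methods work in $L^2$. That of Dolbeault, Mouhot and Schmeiser \cite{DMS}
is designed for models with one conservation law. For the Boltzmann and Landau
operators one builds correctors from the moment equations \cite{Du,CGT}, which
uses the precise form of the kernel of $L$. The recent comparison principle of
Roschkowski and Gernandt \cite{RG} transfers decay between operators with
comparable Dirichlet forms, once it is known for one of them.

With \eqref{eq:inv} there is no unsigned collision error to absorb, $\nx h$ is
never split, and the positivity of the norm is evident. The spectral gap of $L$
enters the energy estimate only through the spatial average of $h$.

Several ingredients are borrowed. Expanding $\|Z_ah\|^2$ gives back the mixed
term, so our norm belongs to the family used in \cite{MN,Vi}, and the symmetry
behind \eqref{eq:inv} is also used in \cite{MN} to differentiate that term.
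Twisted metrics go back to Talay \cite{Ta}. The closest precedent for writing
the norm as a sum of squares is the work of Baudoin \cite{Ba}, who uses
$|\nv f|^2+|\nv f+2\nx f|^2$ for the kinetic Fokker--Planck equation (see also
\cite{Mo}). There the commutators are computed explicitly. The field
$\nv+t\nx$, which commutes with free transport, is classical; Wu \cite{Wu}
applies it to the linearized Boltzmann equation. Our contribution is the
identity \eqref{eq:inv} for an abstract collision operator and the proof that
it yields.

\subsection{The models}\label{ss:models}

Functions are real-valued and $\T^N=\R^N/\mathbb{Z}^N$ (another period only
changes a Poincar\'e constant). We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$
for the norm and scalar product of $L^2_{x,v}$, and regard $L^2_v$ as the
subspace of functions independent of $x$. Quadratic expressions in vectors are
summed over components. The assumptions of \cite{MN}, on functions of $v$, are
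the following.

\begin{itemize}
\item[{\bf H1.}] (\underline{Structure}) The operator $L=K-\Lambda$ is
self-adjoint on $L^2_v$. For some norm $\|\cdot\|_\Lambda$ and positive
constants $\nu_0,\dots,\nu_4,C^L$,
\begin{gather*}
\nu_0\|h\|^2\le\nu_1\|h\|_\Lambda^2\le\la\Lambda h,h\ra\le\nu_2\|h\|_\Lambda^2,\\
\la\nv\Lambda h,\nv h\ra\ge\nu_3\|\nv h\|_\Lambda^2-\nu_4\|h\|^2,\qquad
\la Lh,g\ra\le C^L\|h\|_\Lambda\|g\|_\Lambda .
\end{gather*}
\item[{\bf H2.}] (\underline{Mixing in velocity}) For each $\delta>0$ there is
$C(\delta)\ge0$ with
\[
\la\nv Kh,\nv h\ra\le C(\delta)\|h\|^2+\delta\|\nv h\|^2 .
\]
\item[{\bf H3.}] (\underline{Local coercivity}) The kernel $N(L)$ has finite
dimension. If $\Pi_l$ is the orthogonal projection onto it, then for some
$\lambda>0$,
\[
\la Lh,h\ra\le-\lambda\|h-\Pi_lh\|_\Lambda^2 .
\]
\end{itemize}

For functions of $(x,v)$, both $\|h\|_\Lambda^2$ and the Dirichlet form $D(h)$
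are integrated in $x$. We set $\bar h=\int_{\T^N}h\,dx$ and
$\Pi_gh=\Pi_l\bar h$, which is the orthogonal projection onto the global
equilibria.

Domains are left implicit in \cite{MN}, and we read the assumptions in the
usual way. The form $D(h)=\|(-L)^{1/2}h\|^2$ is $+\infty$ off the form domain
of $L$, in which the Schwartz class $\Sch$ is dense. The inequalities without
derivatives hold on the form domain. Those containing $\nv$ are only needed on
$\Sch$, which $K$ and $\Lambda$ map into $H^1_v$. Finally $N(L)\subset H^1_v$,
since otherwise $\Pi_g$ would not act on $H^1$. Our space $\Test$ of test
functions consists of the finite sums of products $p(x)s(v)$, with $p$ a
trigonometric polynomial and $s\in\Sch$.

Put $\kappa=\nu_0/\nu_1$, and let $m$ be the maximum of $\|\cdot\|_\Lambda$ on
the $L^2_v$ unit ball of $N(L)$. Then {\bf H1} and {\bf H3} give
\begin{gather}
\kappa\|h\|^2\le\|h\|_\Lambda^2,\qquad
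\kappa\lambda\|h-\Pi_lh\|^2\le D(h)\le C^L\|h\|_\Lambda^2,\label{eq:basic}\\
\|h\|_\Lambda^2\le\big(\lambda^{-1/2}D(h)^{1/2}+m\|h\|\big)^2
\le(\lambda^{-1}+m^2)\big(D(h)+\|h\|^2\big).\label{eq:Lam}
\end{gather}

\subsection{Main result}

\begin{theorem}[Mouhot--Neumann]\label{th:main}
Assume {\bf H1-H2-H3}. Then $T=L-v\cdot\nx$, with a domain $\Dom(T)$ containing
$\Test$ and $N(L)$, generates a strongly continuous semi-group on $H^1_{x,v}$,
and
\[
\|e^{tT}(\Id-\Pi_g)\|_{H^1\to H^1}\le C_T\,e^{-\tau_Tt},\qquad t\ge0,
\]
where $C_T,\tau_T>0$ are explicit and depend only on the constants in
{\bf H1-H2-H3}. Moreover there are an explicit Hilbert norm $\mathcal H^1$,
equivalent to the $H^1$ norm, and an explicit $C_T'>0$ such that
\[
\la Th,h\ra_{\mathcal H^1}\le
-C_T'\big(\|h-\Pi_gh\|_\Lambda^2+\|\nabla_{x,v}(h-\Pi_gh)\|_\Lambda^2\big)
\]
for every $h\in\Dom(T)$.
\end{theorem}

\noindent{\bf Remark.} With $\omega$ and $M$ defined in \eqref{eq:const} and
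\eqref{eq:equiv} below, we obtain
\[
\tau_T=M^{-1},\qquad C_T=\sqrt M\,(1+\sqrt\omega),\qquad
C_T'=(\lambda^{-1}+m^2)^{-1}.
\]

\subsection{Outline of the article}

Section \ref{sec:proof} proves Theorem \ref{th:main}. Steps 1 to 3 give the
coercivity estimate and replace the energy method of \cite[Section 2]{MN}.
Steps 4 and 5 construct the semi-group on $H^1$ by standard functional
analysis, a point which is not detailed in \cite{MN}, and conclude. Section
\ref{sec:ext} extends the result to higher-order Sobolev spaces.

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

In the first three steps $h\in\Test$. Since transport is skew-symmetric,
$\la Tf,f\ra=-D(f)$ for all $f\in\Test$.

\Step1 We prove \eqref{eq:inv}. As $\nx$ commutes with $T$ and
$[\nv,v\cdot\nx]=\nx$,
\[
Z_aTh=TZ_ah+[\nv,L]h-\nx h .
\]
The commutator $S_i=[\partial_{v_i},L]$ of a skew-symmetric and a symmetric
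operator is symmetric, and it acts on $v$ only. Hence
\[
\la S_ih,\partial_{x_i}h\ra
=\frac12\int_{\T^N}\partial_{x_i}\la S_ih,h\ra_{L^2_v}\,dx=0 .
\]
Taking the scalar product with $Z_ah=\nv h+a\nx h$, we find
\[
\la Z_aTh,Z_ah\ra+D(Z_ah)+a\|\nx h\|^2=\la[\nv,L]h-\nx h,\nv h\ra ,
\]
and the right-hand side does not contain $a$. Comparing with $a=0$ and dropping
$D(Z_ah)\ge0$ gives
\begin{equation}\label{eq:shear}
\la Z_aTh,Z_ah\ra\le\la\nv Th,\nv h\ra+D(\nv h)-a\|\nx h\|^2 .
\end{equation}

\Step2 We record two direct consequences of the assumptions. Let
$X(h)=\|h\|^2+\|\nx h\|^2$. We have
$\la\nv Th,\nv h\ra=\la\nv Lh,\nv h\ra-\la\nx h,\nv h\ra$, and the last product
is at most $\delta\|\nv h\|^2+(4\delta)^{-1}\|\nx h\|^2$ in absolute value. So
{\bf H1} and {\bf H2}, with $\delta=\kappa\nu_3/4$, give
\begin{equation}\label{eq:gard}
\la\nv Th,\nv h\ra\le-\frac{\nu_3}2\|\nv h\|_\Lambda^2+C_1X(h),\qquad
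C_1=\nu_4+C(\delta)+\frac1{4\delta}.
\end{equation}
Next, the three terms of $h=(h-\bar h)+(\bar h-\Pi_l\bar h)+\Pi_gh$ are
orthogonal. Poincar\'e's inequality gives $\|h-\bar h\|\le\|\nx h\|$, while
$\kappa\lambda\|\bar h-\Pi_l\bar h\|^2\le D(\bar h)\le D(h)$ by
\eqref{eq:basic} and Jensen's inequality. Thus
\begin{equation}\label{eq:poinc}
X(h)\le C_2\big(D(h)+\|\nx h\|^2\big)+\|\Pi_gh\|^2,\qquad
C_2=2+\frac1{\kappa\lambda}.
\end{equation}

\Step3 We define
\begin{equation}\label{eq:const}
b=\frac2{\nu_3}\Big(2C^L+\frac1\kappa\Big),\qquad
\omega=1+(b+2)C_1,\qquad a=\omega C_2,
\end{equation}
and
\begin{align*}
\|h\|_*^2&=\|h\|_{H^1}^2+a\|h\|^2+b\|\nv h\|^2+\|Z_ah\|^2,\\
\E(h)&=\|h\|_{H^1}^2+D(h)+D(\nx h)+D(\nv h).
\end{align*}
Clearly
\begin{equation}\label{eq:equiv}
\|h\|_{H^1}^2\le\|h\|_*^2\le M\|h\|_{H^1}^2,\qquad M=2+a+a^2+b .
\end{equation}
By \eqref{eq:basic}, the choice of $b$ ensures that
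$\frac{b\nu_3}2\|\nv h\|_\Lambda^2\ge2D(\nv h)+\|\nv h\|^2$. We apply
\eqref{eq:shear} and then \eqref{eq:gard}:
\begin{align*}
\la Th,h\ra_*
&\le-D(h)-D(\nx h)+(b+2)\la\nv Th,\nv h\ra+D(\nv h)\\
&\qquad-a\big(D(h)+\|\nx h\|^2\big)\\
&\le-\E(h)+\omega X(h)-a\big(D(h)+\|\nx h\|^2\big).
\end{align*}
Since $a=\omega C_2$, \eqref{eq:poinc} turns this into the coercivity estimate
\begin{equation}\label{eq:coer}
\boxed{\ \la Th,h\ra_*\le-\E(h)+\omega\|\Pi_gh\|^2 .\ }
\end{equation}

\Step4 We construct the semi-group by a Galerkin argument, in the spirit of
Phillips' extension theory \cite{Ph}. We use the Lumer--Phillips theorem
\cite{LP}: a densely defined operator $A$ on a Hilbert space, with
$\la Ah,h\ra\le0$ on its domain and $\Id-A$ onto, generates a strongly
continuous contraction semi-group.

Let $\mu=\omega+1$, so that $\la(\mu-T)\phi,\phi\ra_*\ge\|\phi\|_*^2$ on
$\Test$ by \eqref{eq:coer}. The finite-dimensional subspaces $F\subset\Test$
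which are invariant under translations in $x$ form a directed family with union
$\Test$. For each of them and each $g\in H^1$, there is a unique $R_Fg\in F$
with
\begin{equation}\label{eq:gal}
\la(\mu-T)R_Fg,\phi\ra_*=\la g,\phi\ra_*\qquad\text{for all }\phi\in F,
\end{equation}
and $\|R_Fg\|_*\le\|g\|_*$. Along a subnet, the contractions $R_F$ converge in
the weak operator topology of $H^1$ to an operator $R$. It commutes with
translations in $x$, and $R(\mu-T)\phi=\phi$ for $\phi\in\Test$, because $R_F$
has these properties as soon as $\phi\in F$.

Let $h=Rg$. Take $\phi=R_Fg$ in \eqref{eq:gal} and use \eqref{eq:coer}. Since
$\E$ is weakly lower semi-continuous on $H^1$ and $\Pi_g$ has finite rank, we
get in the limit
\begin{equation}\label{eq:lim}
\mu\|h\|_*^2+\E(h)\le\la g,h\ra_*+\omega\|\Pi_gh\|^2 .
\end{equation}
Also $\la\,\cdot\,,\phi\ra_*=\la\,\cdot\,,P\phi\ra$, where $P$ is a
differential operator with constant coefficients and symbol at least $1$. By
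Fourier transform, $P$ maps $\Test$ onto $\Test$. Taking $\phi=P^{-1}\psi$ in
\eqref{eq:gal} gives in the limit
\begin{equation}\label{eq:weak}
\la h,(\mu-L-v\cdot\nx)\psi\ra=\la g,\psi\ra\qquad\text{for all }\psi\in\Test .
\end{equation}

In particular $R$ is injective, and we extend $T$ from $\Test$ to
$\Dom(T)=R(H^1)$ by $T=\mu-R^{-1}$. By \eqref{eq:weak}, $Th$ is still
$Lh-v\cdot\nx h$, in the weak sense. By \eqref{eq:lim}, the estimate
\eqref{eq:coer} holds on all of $\Dom(T)$. The Lumer--Phillips theorem applies
to $T-\omega$ in $(H^1,\|\cdot\|_*)$, so $T$ generates a strongly continuous
semi-group on $H^1$.

\Step5 It remains to separate the equilibria. Let again $h=Rg$, and take
$\psi\in\Sch$ in \eqref{eq:weak}. Since $D(\bar h)<\infty$ and $\Sch$ is dense
in the form domain, we obtain $\bar h=(\mu-L)^{-1}\bar g$. Therefore
$\mu\Pi_gh=\Pi_gg$, that is, $\Pi_gT=0$ on $\Dom(T)$.

If $g=\varphi\in N(L)$, then $h$ does not depend on $x$, by translation
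invariance, so $h=\varphi/\mu$. Thus $\varphi\in\Dom(T)$ and $T\varphi=0$.
Applying \eqref{eq:coer} to $\varphi$ gives
$\|\varphi\|_{H^1}^2\le\omega\|\varphi\|^2$, so $\Pi_g$ has norm at most
$\sqrt\omega$ on $H^1$. Writing $h^\perp=h-\Pi_gh$, we see that
\[
\|h\|_{\mathcal H^1}^2=\|h^\perp\|_*^2+\|\Pi_gh\|^2
\]
defines a Hilbert norm equivalent to the $H^1$ norm. For $h\in\Dom(T)$,
\[
\la Th,h\ra_{\mathcal H^1}=\la Th^\perp,h^\perp\ra_*\le-\E(h^\perp).
\]
By \eqref{eq:Lam}, this is the inequality of the theorem, with
$C_T'=(\lambda^{-1}+m^2)^{-1}$. Finally, the semi-group preserves $\ker\Pi_g$,
and $\E\ge M^{-1}\|\cdot\|_*^2$ by \eqref{eq:equiv}. Gronwall's lemma gives
\[
\|e^{tT}h^\perp\|_{H^1}\le e^{-t/M}\|h^\perp\|_*
\le\sqrt M\,(1+\sqrt\omega)\,e^{-t/M}\|h\|_{H^1}
\]
for $h\in\Dom(T)$, and then for all $h\in H^1$ by density. \qed

\medskip\noindent{\bf Remarks.}

1. If one knows that the $L^2$ closure of $T|_{\Test}$ generates a contraction
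semi-group, then ours is its restriction to $H^1$. Indeed $(\mu-T)\Test$ is
then dense in $L^2$, and so is $(\mu-L-v\cdot\nx)\Test$, by the symmetry
$x\mapsto-x$. Hence \eqref{eq:weak} has only one solution, and $R$ agrees with
the $L^2$ resolvent.

2. If $\bar h=0$, then \eqref{eq:poinc} holds with $C_2=2$. For such data the
decay estimate needs only $L\le0$ from {\bf H3}, and the rate does not depend
on $\lambda$.

\section{Higher-order Sobolev spaces}\label{sec:ext}

The nonlinear results of \cite{MN} rely on the $H^k$ version of Theorem
\ref{th:main}, which also follows from \eqref{eq:coer}. Write
$\partial^j_l=\partial_v^j\partial_x^l$ and $r=|j|+|l|$. The assumptions
{\bf H1'} and {\bf H2'} of \cite{MN} add that, for $|j|\ge1$ and $\delta>0$,
\begin{align*}
\la\partial^j_l\Lambda h,\partial^j_lh\ra
&\ge\nu_5\|\partial^j_lh\|_\Lambda^2-\nu_6\|h\|_{H^{r-1}}^2,\\
\la\partial^j_lKh,\partial^j_lh\ra
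&\le C(\delta)\|h\|_{H^{r-1}}^2+\delta\|\partial^j_lh\|^2,
\end{align*}
with $\nu_5,\nu_6>0$. The conventions of Subsection \ref{ss:models} are now
understood with $H^k_v$ in place of $H^1_v$.

\begin{theorem}[{\cite[Theorem 3.1]{MN}}]
Assume {\bf H1'-H2'-H3} and let $k\ge1$. Then Theorem \ref{th:main} holds with
$H^k$ in place of $H^1$, the right-hand side of the coercivity inequality being
$-C_T'\sum_{|j|+|l|\le k}\|\partial^j_l(h-\Pi_gh)\|_\Lambda^2$.
\end{theorem}

\begin{proof}
Let $h\in\Test$ and
$\E_k(h)=\sum_{r\le k}\big(\|\partial^j_lh\|^2+D(\partial^j_lh)\big)$. We start
from the quadratic form $\sum_{|l|\le k-1}\|\partial_x^lh\|_*^2$. By
\eqref{eq:coer}, it dissipates all the terms of $\E_k$ with $|j|\le1$, up to
the error $\omega\|\Pi_gh\|^2$. For $|j|\ge2$, the argument for
\eqref{eq:gard} gives
\[
\la\partial^j_lTh,\partial^j_lh\ra\le-\frac{\nu_5}2\|\partial^j_lh\|_\Lambda^2
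+C\Big(\|h\|_{H^{r-1}}^2+\sum_{i:\,j_i\ge1}\|\partial^{j-e_i}_{l+e_i}h\|^2\Big),
\]
where $(e_i)$ is the canonical basis. List these pairs $(j,l)$ by increasing
$r$, and for equal $r$ by increasing $|j|$. At each stage, all the terms in the
parentheses are already dissipated. Add $\varepsilon\|\partial^j_lh\|^2$ to the
quadratic form, with $\varepsilon>0$ so small that these terms use at most half
of the available dissipation. By \eqref{eq:basic}, the term $(j,l)$ of $\E_k$
is then dissipated too.

After finitely many stages and multiplication by a constant, we have a norm
equivalent to the $H^k$ norm and at least as large. It satisfies
\eqref{eq:coer} with $\E_k$ in place of $\E$ and a new $\omega$. It is again
given by an operator with constant coefficients and symbol at least $1$, so
Steps 4 and 5 apply unchanged.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} F. Baudoin, \emph{Bakry--\'Emery meet Villani},
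J. Funct. Anal. 273 (2017), 2275--2291.

\bibitem{Br} M. Briant, \emph{From the Boltzmann equation to the incompressible
Navier--Stokes equations on the torus: a quantitative error estimate},
J. Differential Equations 259 (2015); arXiv:1207.4379.

\bibitem{CGT} K. Carrapatoso, I. Gallagher, I. Tristani, \emph{The
Navier--Stokes limit of kinetic equations for low regularity data},
arXiv:2503.12046, Appendix A.

\bibitem{DMS} J. Dolbeault, C. Mouhot, C. Schmeiser, \emph{Hypocoercivity for
kinetic equations with linear relaxation terms},
C. R. Math. Acad. Sci. Paris 347 (2009), 511--516.

\bibitem{Du} R. Duan, \emph{Hypocoercivity of linear degenerately dissipative
kinetic equations}, Nonlinearity 24 (2011); arXiv:0912.1733.

\bibitem{LP} G. Lumer, R. S. Phillips, \emph{Dissipative operators in a Banach
space}, Pacific J. Math. 11 (1961), 679--698.

\bibitem{Mo} P. Monmarch\'e, \emph{Generalized $\Gamma$ calculus and application
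to interacting particles on a graph}, Potential Anal. 50 (2019);
arXiv:1510.05936.

\bibitem{MN} C. Mouhot, L. Neumann, \emph{Quantitative perturbative study of
convergence to equilibrium for collisional kinetic models in the torus},
Nonlinearity 19 (2006), 969--998; arXiv:math/0607530.

\bibitem{Ph} R. S. Phillips, \emph{Dissipative operators and hyperbolic systems
of partial differential equations}, Trans. Amer. Math. Soc. 90 (1959),
193--254.

\bibitem{RG} M. Roschkowski, H. Gernandt, \emph{A toolbox for quantitative rate
comparisons of the long- and short-time decay of degenerately dissipative
systems}, arXiv:2612.15865.

\bibitem{Ta} D. Talay, \emph{Stochastic Hamiltonian systems: exponential
convergence to the invariant measure, and discretization by the implicit Euler
scheme}, Markov Process. Related Fields 8 (2002), 163--198.

\bibitem{Vi} C. Villani, \emph{Hypocoercivity}, Mem. Amer. Math. Soc. 202
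(2009), no. 950; arXiv:math/0609050.

\bibitem{Wu} K.-C. Wu, \emph{Pointwise behavior of the linearized Boltzmann
equation on torus}, arXiv:1301.0734.

\end{thebibliography}

\end{document}
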